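# Regressive Ramsey numbers up to a bounded innermost exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\nu(k)$ be the regressive Ramsey number for pairs, which is known to have Ackermannian growth. We prove that for every $k\ge 6$, in Knuth's arrow notation,
$$2\uparrow^{k-5}\bigl(\cdots\bigl(2\uparrow^{2}(2\uparrow 22)\bigr)\bigr)\ \le\ \nu(k)+3\ <\ 2\uparrow^{k-5}\bigl(\cdots\bigl(2\uparrow^{2}(2\uparrow 24)\bigr)\bigr).$$
We prove a corresponding estimate for the two-parameter numbers $g(n,m)$. It places them between consecutive values of the Ackermann function for all $n\ge5$ and $m\ge2$. We also determine $\nu(6)$ within a factor less than $4$, and show that $g(4,m)\sim\gamma 2^m$ for a constant $\gamma$.

## 1. Introduction

All intervals are intervals of positive integers. A colouring $c$ of pairs is *regressive* if $c(x,y)\in\{0,\dots,x-1\}$ whenever $x<y$. A set is *min-homogeneous* if $c(x,y)=c(x,z)$ for all $x<y<z$ in it.

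Let $g(n,m)$ be the least $N$ such that every regressive colouring of $[m,N]$ has a min-homogeneous set of size $n$, and let $\nu(k)=g(k,1)$. The vertex $1$ has only one colour available, so
$$\nu(k)=g(k,1)=g(k-1,2).\tag{1}$$

Superscripts on functions denote iteration, and juxtaposition denotes composition. Put
$$E_2(x)=2x,\qquad E_{d+1}(x)=E_d^{\,x}(1).$$
Thus $E_3(x)=2^x$, and $E_d(x)=2\uparrow^{d-2}x$ for $d\ge3$. The Ackermann–Péter function is $A_d(x)=E_d(x+3)-3$ for $d\ge2$.

### Previous results

Kanamori and McAloon [4] proved, by methods of logic, that $\nu$ eventually dominates every primitive recursive function. Combinatorial proofs were given by Prömel, Thumser and Voigt [8] and by Kojman and Shelah [7]. The latter asked for concrete upper bounds and for small values. Thresholds for variants with fewer colours were found in [6] and [3].

The best bounds for $\nu$ and $g$ that we know of are those of Caicedo [2]. He gave an explicit Ackermannian upper bound and proved
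$$g(n,m)\ge A_{n-1}(m-1),\qquad g(n,m)<A_{n-1}(c_nm)\quad\text{for fixed $n$ and large $m$},$$
where $c_n$ depends on $n$.

For small parameters, Blanchard [1] proved $\nu(5)=15$ and $195\le\nu(6)\le5\cdot2^{42}+2^{39}-2$. Caicedo proved $g(4,3)=37$ and $\nu(6)\le41\cdot2^{37}-1$. His recursion (Lemma 5 below) then gives $\nu(6)\ge g(4,16)\ge5\cdot2^{16}-3$. These papers leave $g(4,m)$ between order $2^m$ and order $m2^m$.

### New results

For $n\ge5$ and $m\ge2$ define
$$\Phi_{n,m}=E_{n-2}^{\,m-1}E_{n-3}\cdots E_4E_3,$$
which for $n=5$ means $E_3^{\,m-1}$. Then
$$\Phi_{5,2}=E_3,\qquad \Phi_{n,m+1}=E_{n-2}\Phi_{n,m},\qquad \Phi_{n+1,2}=E_{n-1}\Phi_{n,2}.\tag{2}$$

**Theorem 1.** For all $n\ge5$ and $m\ge2$,
$$\Phi_{n,m}(22)\le g(n,m)+3<\Phi_{n,m}(24).$$
In particular, for all $k\ge6$,
$$E_{k-3}\cdots E_3(22)\le\nu(k)+3<E_{k-3}\cdots E_3(24).$$

The two bounds are values of the same function at two absolute constants. For comparison, the earlier lower bound $A_{n-1}(m-1)$ corresponds to the argument $16$.

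**Corollary 2.** For all $n\ge5$ and $m\ge2$,
$$A_{n-1}(m-1)<g(n,m)<A_{n-1}(m).$$

**Theorem 3.** $\ 4\,194\,301=2^{22}-3\le\nu(6)\le15\cdot2^{20}=15\,728\,640$.

**Theorem 4.** For all $m\ge1$ we have $g(4,m)<14\cdot2^m$. The limit $\gamma=\lim_{m\to\infty} g(4,m)/2^m$ exists and lies in $[4,14]$.

The usual upper-bound argument repeatedly splits a set according to the colours seen from its least vertex. We instead start splitting at a vertex that uses up its colours early. The improved lower bounds come from a new explicit colouring. The proofs are self-contained and need no computer calculation.

## 2. Preliminaries

Fix a colouring of the pairs of an interval. The *classes* of a vertex $x$ are the nonempty sets $\{y>x:c(x,y)=a\}$. We say that $x$ *separates* some points if they lie in distinct classes of $x$.

Min-homogeneity depends only on the order and the classes. So we may translate colourings. We may also specify a regressive colouring by listing at most $x$ classes for each $x$.

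The *rank* of a set is the largest size of a min-homogeneous subset. We use two immediate facts throughout.

* A set $X$ has rank at most $r+1$ if and only if, for every $x\in X$, every class of $x$ meets $X$ in a set of rank at most $r$. In particular, $X$ has rank at most $2$ if and only if each $x\in X$ separates the later points of $X$.
* Adding one point raises the rank by at most one.

The functions $E_d$ are strictly increasing. For $x\ge1$ they satisfy
$$2x\le E_d(x)\le E_{d+1}(x),\qquad E_d^{\,a}E_{d+1}(x)=E_{d+1}(x+a),\qquad E_{d+1}(3)=E_d(4).$$

The first lemma is due to Caicedo [2]. We include its proof.

**Lemma 5.** For $n\ge4$ and $m\ge1$ we have $g(n,m+1)\ge g(n-1,g(n,m)+1)$. Consequently,
$$g(n,m)+3\ge E_{n-1}(m+2),\qquad g(n,m+1)+3\ge E_{n-2}\bigl(g(n,m)+3\bigr).\tag{3}$$

*Proof.* Let $G=g(n,m)$. Translate a regressive colouring of $[m,G-1]$ of rank at most $n-1$ to $[m+1,G]$. On $[G+1,g(n-1,G+1)-1]$ use a regressive colouring of rank at most $n-2$. For $x\le G<y$ put $c(x,y)=x-1$, a colour not yet used by $x$. A min-homogeneous set meeting both intervals has only one point in the first. So the union has rank at most $n-1$.

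The first inequality in (3) holds for $n=3$, since each vertex of $[m,2m]$ can separate all later ones. If it holds for $n-1$, the recursion gives the second inequality for $n$. Iterating this from
$$g(n,1)+3=g(n-1,2)+3\ge E_{n-2}(4)=E_{n-1}(3)$$
gives the first inequality for $n$. ∎

The next lemma is a form of the standard greedy argument; compare [5] and [2]. For $x\ge1$ define
$$B_1(x)=x+1,\qquad B_{d+1}(x)=B_d^{\,x}(x+1).$$
These functions are increasing in $x$, and $x<B_d(x)\le B_{d+1}(x)$.

**Lemma 6.** Let $p\le N+1$. Suppose that, in a regressive colouring, $[p,N]$ is covered by sets of ranks at most $d_1,\dots,d_t$, where $1\le d_1\le\dots\le d_t$. Empty sets are allowed. Then
$$N+1\le B_{d_t}\cdots B_{d_1}(p).$$

*Proof.* We induct on $N+1-p$, the case $p=N+1$ being trivial. Let $p$ belong to a covering set $X\subseteq[p,N]$ with rank bound $d$. Write the composition as $UB_dV$, where $V$ consists of the $v$ factors of index less than $d$.

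If $d=1$, then $X=\{p\}$ and $v=0$. Induction gives $N+1\le U(p+1)=UB_1(p)$.

If $d>1$, split $X\setminus\{p\}$ by the colours from $p$ into $p$ sets of rank at most $d-1$. Induction gives $N+1\le UB_{d-1}^{\,p}V(p+1)$. Finally,
$$B_{d-1}^{\,p}V(p+1)\le B_{d-1}^{\,p+v}(p+1)\le B_d(p+v)\le B_dV(p).\qquad∎$$

Put $\varphi(x)=2x+2$. Then
$$\varphi B_d\le E_d\,\varphi\qquad(d\ge2).\tag{4}$$
For $d=2$ this is an equality, since $B_2(x)=2x+1$. Inductively,
$$\varphi B_{d+1}(x)\le E_d^{\,x}(2x+4)\le E_d^{\,x}E_{d+1}(x+2)=E_{d+1}(2x+2).$$

## 3. An upper recursion

The following lemma reverses the second inequality of (3), at the cost of squaring the argument.

**Lemma 7.** For $n\ge5$ and $m\ge1$,
$$g(n,m+1)\le E_{n-2}\bigl(g(n,m)^2\bigr).$$

*Proof.* Let $G=g(n,m)$ and $N=g(n,m+1)-1$. By (3), $G\ge13$ and $N\ge G+1$. Take a regressive colouring of $[m+1,N]$ of rank at most $n-1$.

Some vertex $x$ has $x$ classes that meet $[m+1,G+1]$. Otherwise, translating this interval down by one would give a regressive colouring of $[m,G]$ of rank at most $n-1$.

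These are all the classes of $x$. Let $y_1,\dots,y_x\le G+1$ be their minima. Then $[G+2,N]$ is covered by the sets
$$\{t\ge G+2:\ c(x,t)=c(x,y_i),\ c(y_i,t)=b\},\qquad 1\le i\le x,\quad 0\le b<y_i.$$
Each has rank at most $n-3$, and their number $a$ is at most $(G+1)(G+2)/2$. Lemma 6 and (4) give
$$N+1\le E_{n-3}^{\,a}(2G+6)\le E_{n-2}(a+G+3)\le E_{n-2}(G^2).\qquad∎$$

The squaring will be harmless after the first few steps of the recursion. Sections 4 and 5 deal with those first steps.

## 4. A colouring showing $\nu(6)\ge2^{22}-3$

Let $N=2^{22}-4$. We construct a regressive colouring of $[2,N]$ in which every class has rank at most $3$. Then $[2,N]$ has rank at most $4$, so $\nu(6)=g(5,2)\ge N+1$.

### The vertices $x\ge20$

Partition $Y=[20,N]$ into consecutive *blocks* $I_0,\dots,I_{20}$ with $|I_i|=2^{i+1}-1$. The classes of $x\in I_i$ are the later singletons of $I_i$ and the later blocks. Their number is at most
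$$(2^{i+1}-2)+(20-i)=\min I_i\le x.$$
Each block has rank at most $2$, so $Y$ has rank at most $3$.

The first blocks are $I_0=\{20\}$, $I_1=[21,23]$, $I_2=[24,30]$ and $I_3=[31,45]$. Put
$$S=I_0\cup\dots\cup I_3,\qquad Q=I_4\cup\dots\cup I_{20}.$$

### The vertices $17,18,19$

| $x$ | classes of $x$ |
|---|---|
| 19 | $S;\ I_4;\ \dots;\ I_{20}$ |
| 18 | $\{19\};\ S\cup I_4;\ I_5;\ \dots;\ I_{20}$ |
| 17 | $S\cup I_4;\ \{18\}\cup I_5;\ \{19\}\cup I_6;\ I_7;\ \dots;\ I_{20}$ |

The rows have $18$, $18$ and $17$ classes. Each class is a subset of $Y$ or a block with one point added, so it has rank at most $3$. Moreover:

**(a)** The sets $\{17\}\cup Q$, $\{18,19\}\cup Q$ and $\{18,19\}\cup I_3$ have rank at most $3$.

Indeed, a class of a vertex of one of these sets meets that set in a singleton or in a subset of a block.

### The vertices $8,\dots,16$

Call the singletons of $[17,45]$ and the blocks $I_4,\dots,I_{20}$ *atoms*. Put $M_9=M_{10}=\emptyset$, and partition $[17,N]$ as follows.

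| $y$ | $M_y$ | number of atoms |
|---|---|---|
| 11 | $\{17\}\cup I_1$ | 4 |
| 12 | $\{18\}\cup I_4\cup\dots\cup I_9$ | 7 |
| 13 | $\{19\}\cup I_2$ | 8 |
| 14 | $I_0\cup I_{10}\cup\dots\cup I_{17}$ | 9 |
| 15 | $[31,37]\cup I_{18}\cup I_{19}\cup I_{20}$ | 10 |
| 16 | $[38,45]$ | 8 |

Let $D_y=\{y\}\cup M_y$. The classes of $8$ are $D_9,\dots,D_{16}$. The classes of $y\in[9,16]$ are the atoms contained in $M_y$, together with the nonempty sets $D_z\cap[y+1,N]$ for $z\ne y$.

The vertices $9$ and $10$ have $7$ and $6$ classes. A vertex $y\in[11,16]$ has at most $(y-5)+5=y$ classes.

Each $M_y$ has rank at most $3$, being a block with one point added, a subset of $Y$, or a subset of $\{18\}\cup Q$. Atoms have rank at most $2$, so $D_y$ also has rank at most $3$. Every class of every $x\in[8,16]$ lies inside a single $D_y$, and hence has rank at most $3$. We also obtain:

**(b)** The sets $[8,16]$ and $\{14,15,16,18,19\}$ have rank at most $2$.

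**(c)** The set $[8,16]\cup S$ has rank at most $3$.

For (b), neither set has two points in the same $D_y$. For (c), the intersection of this set with $D_y$ is $\{y\}\cup(M_y\cap S)$. That intersection has rank at most $2$, because $M_y\cap S$ lies in one block and $y$ separates its points.

### The vertices $2,\dots,7$

| $x$ | classes of $x$ |
|---|---|
| 7 | $\{8\};\ \{9\};\ \{10\};\ \{11,18\};\ \{12,19\};\ [13,16]\cup S;\ \{17\}\cup Q$ |
| 6 | $\{7,18\};\ [8,14]\cup S;\ \{15\};\ \{16\};\ \{19\};\ \{17\}\cup Q$ |
| 5 | $\{6\}\cup I_0;\ \{7\}\cup I_1;\ [8,16]\cup I_2;\ \{18,19\}\cup I_3;\ \{17\}\cup Q$ |
| 4 | $\{5\}\cup S;\ \{6,14,15,16,18,19\};\ [7,13];\ \{17\}\cup Q$ |
| 3 | $\{4,5,6,7,17\};\ [8,16]\cup S;\ \{18,19\}\cup Q$ |
| 2 | $[3,19];\ Y$ |

The table and (b) give:

**(d)** The sets $[7,13]$, $\{6,14,15,16,18,19\}$ and $\{4,5,6,7,17\}$ have rank at most $2$.

The set $\{5\}\cup S$ has rank at most $3$, since the classes of $5$ cut $S$ into blocks.

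The set $[3,19]$ also has rank at most $3$. Indeed, each class of each of its vertices meets it in at most two points, in a subset of $[8,16]$, or in a set from (d).

Every other class in the table has at most two points, is a block with one point added, equals $Y$, or is contained in a set from (a), (c) or (d). So all classes have rank at most $3$. This proves the lower bound in Theorem 3.

## 5. The first upper bounds

Put
$$P=15\cdot2^{20}=240\cdot2^{16},\qquad W=P+7000.$$
We will apply the result of this section to translated colourings, so we allow two extra colours at each vertex.

A *fan* with centre $w$ consists of $w+1$ nonempty sets $F_0,\dots,F_w$, lying in distinct classes of $w$, such that $\min F_i$ separates the other points of $F_i$. Its *weight* is
$$\sum_{i=0}^{w}\bigl(\min F_i+3-|F_i|\bigr).$$
If $y=\min F_i$ has $y+2$ colours available, the $i$th term counts those that $y$ does not use on $F_i$.

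**Proposition 8.** Suppose that a colouring of $[2,P]$ has rank at most $4$ and that every $x$ has at most $x+2$ classes. Then there is a fan of weight at most $W$.

A regressive colouring has no fan. So the proposition gives $g(5,2)\le P$ and completes the proof of Theorem 3.

*Proof.* Suppose there is no such fan. We first note:

**(F)** If $x$ has $x$ classes that meet $[2,82]$, then it has no other class.

Otherwise the minima of $x+1$ classes, taken as singletons, would form a fan of weight at most $82\cdot84+P+2\le W$.

**Claim.** Let $[2,P]$ be partitioned into a set $J$ and nonempty sets $K_1,\dots,K_r$, where each $K_i$ has rank at most $3$. Put $w_i=\min K_i$ and $T=\sum_i w_i$. Call a nonempty intersection of $K_i$ with a class of $w_i$ a *cell*. If $u\ge0$ and $b_1,\dots,b_u\le82$ lie in distinct cells, then
$$P<2^{T-u}\Bigl(|J|+r+5+\sum_{l=1}^u(b_l+3)\Bigr).\tag{5}$$

*Proof of the claim.* Order the cells by their minima. Let $p$ be the least point that is the minimum of the $(w_i+1)$st cell of some $K_i$. If there is no such point, put $p=P+1$. By (F), $p>82$.

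Let $z_1<\dots<z_t$ be the cell minima below $p$. Then $u\le t\le T$ and $\sum_{l\le u}z_l\le\sum_{l\le u}b_l$. Put
$$\sigma_l=|J|+r+5+\sum_{h\le l}(z_h+3).$$

Each cell has rank at most $2$, so the cell of $z_h$ has at most $z_h+3$ points. For $l<t$, counting the points below $z_{l+1}$ gives $z_{l+1}-2\le\sigma_l-5$. Hence $\sigma_{l+1}\le2\sigma_l$, and $\sigma_t$ is at most the right side of (5). It remains to show that $\sigma_t>P$.

If $p=P+1$, counting all points gives $P-1\le\sigma_t-5$, as required.

Otherwise, let $n_l$ be the number of points below $p$ in the cell of $z_l$. Then $p-2\le|J|+r+\sum_{l\le t} n_l$. Take $i$ with $p\in K_i$. The first $w_i$ cells of $K_i$, restricted to $[2,p-1]$, form a fan together with $\{p\}$. All the numbers $z_l+3-n_l$ are nonnegative, so the weight of this fan is at most
$$p+2+\sum_{l\le t}(z_l+3-n_l)<\sigma_t.$$
Therefore $\sigma_t>W>P$. This proves the claim.

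Let $C$ be the class of $2$ that contains $3$. It has rank at most $3$.

**Step 1: $[3,18]\subseteq C$.** Otherwise, by (F), the vertex $2$ has exactly two classes, with minima $3$ and $s\le18$. Apply (5) to these classes, with $J=\{2\}$ and $T=3+s$.

If $s\le17$, taking $u=0$ gives $P<8\cdot2^{20}$. If $s=18$, taking $u=1$ and $b_1=4$ gives $P<15\cdot2^{20}$. Both are false.

**Step 2: the classes of $3$.** Suppose that $[4,8]$ lies in one class of $3$. Since $[3,8]\subseteq C$, the vertex $4$ separates $5,6,7,8$. By (F), it has exactly four classes.

Apply (5) to these classes, with $J=\{2,3,4\}$ and $T=26$. The ten points of $[9,18]$ lie in distinct cells, because two points $b,b'$ in one cell would give a min-homogeneous set $\{4,w_i,b,b'\}\subseteq C$. We get $P<(12+165)\cdot2^{16}$, which is false.

So the first two classes of $3$ have minima $y_1=4$ and $y_2\le8$. They meet $[4,18]$ in sets of rank at most $2$. By (F), these sets have at most $5$ and $9$ points. As $[4,18]$ has $15$ points, there is a third class, with minimum $y_3\le18$. By (F) there are no others.

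Each of the three classes meets $C$ in a set of rank at most $2$. Hence
$$|C|\le1+\sum_{i=1}^3(y_i+3)\le40.$$

**Step 3: $C$ has few points just above $18$.** Apply (5) to the three classes of $3$, with $J=\{2,3\}$ and $T=y_1+y_2+y_3\le30$. As in Step 2, the points of $C\setminus\{3,y_1,y_2,y_3\}$ lie in distinct cells. Twelve of them lie in $[4,18]$, and their sum is $165-T$. So for distinct $a_1,\dots,a_t\in C\cap[19,82]$,
$$P<2^{T-12-t}\Bigl(211-T+\sum_i(a_i+3)\Bigr)\le2^{18-t}\Bigl(181+\sum_i(a_i+3)\Bigr).$$
If $19,20\in C$, this gives $P<226\cdot2^{16}$. If $C$ has three points in $[19,82]$, it gives $P<436\cdot2^{15}$. Both are false.

Thus $2$ has a second class $C'$, with minimum $s\in\{19,20\}$. By (F) it has no third class. The set $C'$ omits at most $2$ points of $[19,82]$ and at most $24$ points of $[19,P]$.

**Step 4: the first cells of $C'$.** Let $z_1<z_2<\cdots$ be the minima of the cells into which $s$ divides $C'\setminus\{s\}$. Let $n_i$ be the number of points of the $i$th cell in $[2,82]$.

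For $22\le b\le82$, the interval $[19,b]$ contains at least $b-21$ points of $C'\setminus\{s\}$. Therefore $z_{i+1}$ exists and satisfies
$$z_{i+1}\le22+n_1+\dots+n_i,\tag{6}$$
provided the right side is at most $82$.

Suppose that $n_i>u$. Then $z=z_i$ separates $u$ points of $C'\cap[z+1,82]$. Apply (5) with $r=1$ and $K_1=C'\cap[z,P]$, so that $|J|\le(z-2)+24$. This gives
$$P<2^{z-u}(z+28+85u).\tag{7}$$
We now use (6) and (7) alternately.

| bound from (6) | $u$ | bound on the right side of (7) | conclusion |
|---|---|---|---|
| $z_1\le22$ | 8 | $730\cdot2^{14}<P$ | $n_1\le8$ |
| $z_2\le30$ | 17 | $1503\cdot2^{13}<P$ | $n_2\le17$ |
| $z_3\le47$ | 35 | $3050\cdot2^{12}<P$ | $n_3\le35$ |

Then (6) gives $z_4\le82$. Finally apply (5) with $r=1$, $K_1=C'$, $|J|\le41$, $T\le20$ and the four points $z_1,\dots,z_4$. We obtain
$$P<2^{16}(47+25+33+50+85)=240\cdot2^{16}=P,$$
a contradiction. ∎

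**Lemma 9.** Let $V=W+51$. Then
$$g(5,3)+3\le E_3(V),\qquad g(5,4)+3\le E_3^{\,2}(V),\qquad g(6,2)+3\le E_4(V).$$

*Proof.* Let $d\in\{4,5\}$ and $j\in\{1,2\}$. Consider a regressive colouring of $[2+j,N]$ of rank at most $d$. Assume that $N\ge P+j$ and that $[2+j,P+j]$ has rank at most $4$. We show that
$$2N+4\le E_{d-1}^{\,j}(V).\tag{8}$$

Translate $[2+j,P+j]$ down by $j$, apply Proposition 8, and translate the fan back. We obtain a vertex $w$ and $w-j+1$ sets $F_i$ in distinct classes of $w$. Put $y_i=\min F_i$. By the weight bound, there are at most $W$ pairs $(i,a)$ such that $a<y_i$ is a colour not used by $y_i$ on $F_i$.

Let $p=P+j+1\le2^{24}$. Each $t\in[p,N]$ is of one of three kinds.

1. The colour $c(w,t)$ differs from every $c(w,y_i)$. These points lie in at most $j-1$ classes of $w$, each of rank at most $d-1$.
2. For some $i$ we have $c(w,t)=c(w,y_i)$, and $y_i$ does not use the colour $c(y_i,t)$ on $F_i$. Grouping by $i$ and $c(y_i,t)$ gives at most $W$ sets of rank at most $d-2$.
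3. For some $i$ and some $z\in F_i\setminus\{y_i\}$ we have $c(w,t)=c(w,y_i)$ and $c(y_i,t)=c(y_i,z)$. Grouping by $z$ and $c(z,t)$ gives at most $p^2$ sets. Each has rank at most $d-3$, because $w,y_i,z$ can be added to any of its min-homogeneous subsets.

By Lemma 6,
$$N+1\le B_{d-1}^{\,j-1}B_{d-2}^{\,W}B_{d-3}^{\,p^2}(p)\le B_{d-1}^{\,j-1}B_{d-2}^{\,W+1}(2^{48}).$$
Since $\varphi(2^{48})\le2^{50}\le E_{d-1}(50)$, inequality (4) gives (8).

Taking $d=4$ and $j=1,2$ proves the first two bounds. (They are trivial if $N<P+j$.)

For the third, take a regressive colouring of $[2,N]$ of rank at most $5$. We may assume $N\ge P+1$. If $[3,P+1]$ lies in one class of $2$, it has rank at most $4$, and (8) applies with $d=5$ and $j=1$.

Otherwise the two classes of $2$ have minima $3$ and $s\le P+1$. Splitting each by the colours from its minimum covers $[P+2,N]$ by $3+s\le W$ sets of rank at most $3$. Lemma 6 and (4) give $2N+4\le E_3^{\,W}(2P+6)\le E_4(V)$. ∎

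## 6. Proofs of Theorem 1 and Corollary 2

Every pair $(n,m)$ with $n\ge5$ and $m\ge2$ is reached from $(5,2)$ by steps
$$(n,m)\to(n,m+1)\qquad\text{and}\qquad(n,2)\to(n+1,2).$$
Consider one step, and let $G,\Phi$ and $G',\Phi'$ be the values of $g$ and the functions before and after it. By (1), (2), (3) and Lemma 7, there is $d\ge3$ such that
$$\Phi'=E_d\Phi,\qquad E_d(G+3)\le G'+3,\qquad G'\le E_d(G^2).\tag{9}$$
Here $d=n-2$ for a step of the first kind and $d=n-1$ for a step of the second kind.

**Lower bound.** Section 4 gives $g(5,2)+3\ge\Phi_{5,2}(22)$. By (9), the inequality $G+3\ge\Phi(22)$ is preserved at every step.

**Upper bound.** Note that $V+2<2^{24}$. The pairs $(5,2)$ and $(5,3)$ are covered by Theorem 3 and Lemma 9. Every other pair is reached from $(5,4)$ or $(6,2)$. For these pairs we prove the stronger inequality
$$g(n,m)^3\le\Phi_{n,m}(24).\tag{10}$$

For $d\ge4$ and $x\ge1$ we have $E_d(x+2)\ge2^{2^{E_d(x)}}\ge E_d(x)^3$. Hence $E_d(x)^3\le E_d(3x)$ for all $d\ge3$, the case $d=3$ being an equality.

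Lemma 9 now gives
$$g(5,4)^3\le2^{3\cdot2^V}\le E_3^{\,2}(V+2),\qquad g(6,2)^3\le E_4(V+2).$$
So (10) holds for the two starting pairs. If $G^3\le\Phi(24)$, then (9) gives
$$G'^{\,3}\le E_d(G^2)^3\le E_d(3G^2)\le E_d(G^3)\le\Phi'(24).$$
This proves (10) and Theorem 1. ∎

For Corollary 2, we use
$$E_3(16)=E_4(4),\qquad E_3(24)\le E_4(5),$$
and, for $d\ge4$,
$$E_dE_d(4)=E_{d+1}(4),\qquad E_dE_d(5)\le E_dE_{d+1}(4)=E_{d+1}(5).$$
Induction with (2) gives
$$\Phi_{n,m}(16)=E_{n-1}(m+2),\qquad \Phi_{n,m}(24)\le E_{n-1}(m+3).$$
The corollary follows from Theorem 1 on subtracting $3$. ∎

## 7. Proof of Theorem 4

Take a regressive colouring of $[m,g(4,m)-1]$ of rank at most $3$. Translate it to $[1,M]$, where $M=g(4,m)-m$. Now each $x$ has at most $x+m-1$ classes, and every class has rank at most $2$.

A *star* consists of a vertex $x$ and the minima $z_1<\dots<z_u$ of its first $u\ge0$ classes. Its *level* is $k=u-x+1$, so $k\le m$. Its *sum* is $x+z_1+\dots+z_u$. Call the star *light* if its sum is at most $2^k$.

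The star with $x=1$ and $u=0$ is light and has level $0$. Choose a light star of maximum level $k_0\ge0$, and let $x$ be its centre.

We first observe that if $k\ge k_0$ and $p<2^{k+4}$, then every nonempty set $D\subseteq[1,p]$ of rank at most $2$ satisfies
$$|D|\le\min D+2k+6.\tag{11}$$
Indeed, $y=\min D$ has at least $|D|-1$ classes meeting $[1,p]$. So it is the centre of a star of level $|D|-y$ with sum at most $p(p+1)/2<2^{2k+7}$. If (11) failed, this star would be light and have level greater than $k_0$.

Put
$$q(k)=2k^2+10k+13,\qquad \tau_k=14\cdot2^k-q(k)-(x-1)(2k+8),$$
and let $p_k=\tau_{k+1}-\tau_k$. Direct calculation gives
$$p_k=14\cdot2^k-4k-12-2(x-1)=\tau_k+1+(k+x-1)(2k+6).\tag{12}$$

We check that $\tau_{k_0}\ge2^{k_0}$. The ratio $q(k)/2^k$ is decreasing for $k\ge0$, and $q(0)=13$. This settles the case $x=1$.

Suppose $x\ge2$. The chosen star has $k_0+x$ points, each at least $x$, so $x(k_0+x)\le2^{k_0}$. This forces $k_0\ge4$. Hence
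$$q(k_0)\le6\cdot2^{k_0},\qquad (x-1)(2k_0+8)\le4xk_0\le4\cdot2^{k_0},$$
and again $\tau_{k_0}\ge2^{k_0}$.

Let $z_1<\dots<z_U$ be the minima of all classes of $x$, and put $z_{U+1}=M+1$. For $k\ge k_0$ with $u=k+x-1\le U$, let $\sigma_k$ be the sum of the star with centre $x$ and level $k$. We prove by induction that
$$\sigma_k\le\tau_k,\qquad z_{u+1}\le p_k.$$

The first inequality holds at $k_0$. Suppose it holds at $k$ but $z_{u+1}>p_k$. Then the first $u$ classes of $x$ cover $[x+1,p_k]$. Since $p_k<2^{k+4}$, applying (11) to their parts in this interval gives
$$p_k\le x+\sum_{l\le u}(z_l+2k+6)\le\tau_k+u(2k+6).$$
This contradicts (12). So $z_{u+1}\le p_k$. If $u<U$, it follows that $\sigma_{k+1}\le\tau_k+p_k=\tau_{k+1}$, which completes the induction.

At $u=U$ the level $k$ is at most $m$, so
$$M+1\le14\cdot2^k-4k-12\le14\cdot2^m-4m-12.$$
Therefore $g(4,m)\le14\cdot2^m-3m-13$.

By (3), the sequence $(g(4,m)+3)/2^m$ is nondecreasing and at least $4$. We have just shown that it is less than $14$, so it converges to some $\gamma\in[4,14]$. ∎

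Caicedo's value $g(4,3)=37$ sharpens the lower bound to $\gamma\ge5$. The exact values of $\gamma$ and $\nu(6)$ remain open.
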